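\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\p{\partial}
\def\G{\mathcal G}
\def\XX{\mathcal X}
\def\YY{\mathcal Y}
\def\BB{\mathcal B}
\def\Lie{\mathcal L}
\def\bX{\mathbf X}
\def\e{\epsilon}
\def\inter{\mathrm{int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[One white noise measurement of finite duration]{One white noise measurement of finite duration determines a non-trapping metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a smooth Riemannian metric on $\R^n$, $n\ge2$, that is unknown in a compact subset of the interior of a strictly convex domain $M$. A wave is generated by one realization of white noise on $\p M$ and is recorded on $(0,T)\times\p M$. We prove that if $(M,g)$ is non-trapping, then the realization and the record almost surely determine $(M,g)$ up to an isometry, among all smooth metrics with the same known part. The time $T$ is finite: a fixed multiple of the length of the longest geodesic suffices. Conjugate points are allowed, and we assume no convex foliation, genericity or a priori bounds. For simple metrics any $T$ larger than the diameter suffices. The main step shows that the linearization of a single measurement is almost surely elliptic at all non-trapping metrics with a given length bound. It rests on a norm estimate for Gaussian matrices that has no logarithmic loss.
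\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering a smooth Riemannian metric $g$ on $\R^n$, $n\ge2$, from one solution of
\begin{align}
\label{eq:wave}
&\p_t^2u-\Delta_gu=f\delta_{\p M}\quad\text{in }\R\times\R^n,\\
&u=0\quad\text{for }t<0.\nonumber
\end{align}
Here $M$ is a compact domain with strictly convex boundary, $\delta_{\p M}$ is the surface measure, and $g$ is unknown in a compact subset of $M^\inter$. The source $f$ is a known realization of Gaussian white noise. We show that if $(M,g)$ is non-trapping, then a record of $u$ on $\p M$ over a \emph{finite} time interval almost surely determines the \emph{metric} up to an isometry. The precise statement is Theorem \ref{thm:main}.

The problem was posed by Helin, Lassas and Oksanen \cite{HLO14}, who recovered the scattering relation from an infinitely long record. In \cite{HLO12} they had obtained the scattering relation from a designed sum of point sources. To pass from there to the metric one needs a rigidity theorem. Such theorems are available, for example, for simple surfaces \cite{PU} and, when $n\ge3$, under a convex foliation condition \cite{SUV}. For non-trapping manifolds \cite{HLO14} refers to a conjecture of Uhlmann. When $n\ge3$ even the simple case, which is Michel's conjecture \cite{Michel}, is open, see \cite{Yi}. We do not settle these conjectures. We avoid them by using the waves that the smooth medium reflects back, which carry no singularities.

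The closest earlier result is due to Helin, Lassas, Oksanen and Saksala \cite{HLOS}. They determine a non-trapping metric from a white noise source on an open set, without knowing the realization. They need an infinitely long record, from which ergodicity yields the response to all sources. The Boundary Control method \cite{BK,KKL,Tataru} then applies. No linear argument of this kind works in finite time. Indeed, let $\phi_1,\phi_2\in C^\infty(\p M)$ be orthonormal and write $f_j(t)=(f(t),\phi_j)$. For a given source $W$, the causal and time-invariant operator $f\mapsto(W_2*f_1-W_1*f_2)\phi_1$ annihilates $W$. A proof must therefore use that the unknown, like the record, depends on $n$ variables, whereas the full response operator depends on $2n-1$.

Other results on such formally determined problems in finite time mostly descend from the method of Bukhgeim and Klibanov \cite{BuK}, which requires non-vanishing initial data and a convexity condition. Rakesh and Salo \cite{RS} recover a potential from two plane waves, and Ma and Salo \cite{MS} allow certain known metrics without caustics. Oksanen, Rakesh and Salo \cite{ORS} distinguish the Minkowski metric from other metrics by formally determined data, see also \cite{FO}. Feizmohammadi and Kian \cite{FK} recover a time-dependent potential from one designed source. We are not aware of an earlier result that determines a general non-trapping metric, or a general simple metric with $n\ge3$, from one measurement of finite duration with vanishing initial data.

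We use several known ideas. That the linearized problem with all sources leads to a pseudodifferential normal operator goes back to Beylkin \cite{Beylkin}, see \cite{KSV} for caustics. Replacing all sources by a random superposition is called source encoding in seismic imaging \cite{Krebs}. Our task is to control the resulting cross-talk at all frequencies with $T$ fixed. For this we compare a Gaussian matrix with a free model, as in \cite{HT,BBH}. The inequalities of \cite{BBH} do not suffice, since our $D\times D$ matrices are built from only $O(D)$ independent variables. The last step, in which a random linear map separates a finite-dimensional set, is in the spirit of \cite{SYC}. For inverse problems with finite-dimensional unknowns and random measurements see \cite{APSS} and especially \cite{Single}, where an infinite rank condition is used with a single measurement.

\section{Statement of the results}

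Let $M\subset\R^n$ be a compact connected domain with smooth boundary, let $K\subset M^\inter$ be compact, and let $g_0$ be a complete smooth metric on $\R^n$. We write $\G$ for the set of all smooth metrics that coincide with $g_0$ outside $K$. The standing assumptions involve only the known part of the metric:
\begin{itemize}
\item[(A1)] $\p M$ is strictly convex.
\item[(A2)] A geodesic that leaves $M$ does not return to $M$.
\end{itemize}
They hold if $M$ is a ball and $g_0$ is Euclidean outside $K$. Moreover, every metric on a ball that satisfies (A1) has a complete extension that satisfies (A2). Condition (A2) is not imposed in \cite{HLO14}, where the metric is instead Euclidean near infinity.

For $g\in\G$, let $\ell(g)$ be the supremum of the lengths of the geodesics in $M$. The metric is \emph{non-trapping} if $\ell(g)<\infty$, and \emph{simple} if in addition $M$ has no conjugate points. The \emph{scattering relation} maps an inward unit vector on $\p M$ to the length and the exit vector of its geodesic.

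White noise on $(0,T)\times\p M$ is the random distribution $W=\sum_iG_if_i$. Here $(f_i)$ is a real orthonormal basis of $L^2((0,T)\times\p M)$, and $G_i$ always denote independent real standard Gaussian variables. Let $u_g^f$ be the solution of \eqref{eq:wave}. As in \cite{HLO14}, the measurement is the trace of the scattered wave,
\[
L_gf=(u_g^f-u_{g_0}^f)|_{(0,T)\times\p M}.
\]

\begin{theorem}
\label{thm:main}
Assume (A1) and (A2). There is a constant $C_0$, depending only on $M$, $K$ and $g_0|_{M\setminus K}$, with the following property. Let $g\in\G$ be non-trapping and let $T\ge C_0\ell(g)$. Then, almost surely, every $\tilde g\in\G$ with $L_{\tilde g}W=L_gW$ satisfies $\tilde g=\varphi^*g$ on $M$ for a diffeomorphism $\varphi:M\to M$ that fixes $\p M$ pointwise.
\end{theorem}

\begin{theorem}
\label{thm:simple}
If $g$ is simple, the conclusion of Theorem \ref{thm:main} holds for every $T>\ell(g)$.
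\end{theorem}

The order of the quantifiers matters. The exceptional null set may depend on $g$, but it does not depend on $\tilde g$. Thus the competitor may be chosen after the noise has been seen, and it is not assumed to be non-trapping. Consequently the rule that picks any metric fitting the record returns the correct isometry class with probability one. We do not claim that one realization works for all $g$ simultaneously.

\subsection{Outline of the proof}
We split the record at a time $T_1$ proportional to $\ell(g)$. Let $\mathcal S$ be the random set of metrics that fit the first part. In Section \ref{sec:direct} we show that every $\tilde g\in\mathcal S$ has $\ell(\tilde g)=\ell(g)$.

In Sections \ref{sec:gauss}--\ref{sec:elliptic} we prove that the linearized measurement on $(0,T_1)$ is almost surely elliptic modulo diffeomorphisms, at all such metrics at once. At frequency $1/\hbar$ it is a Gaussian matrix of size about $\hbar^{-n}$, made of $m$ independent blocks that correspond to disjoint time windows. We work in $H^{-N}$ with $N$ large. This concentrates the scattering near the backward direction, where two distant points could interfere only along an almost closed geodesic. The mean of the normal operator is then elliptic, and its relative fluctuation is $O(m^{-1/2})$. The constant here depends neither on the frequency nor on the metric. The metric affects $N$, but not the measurement time.

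In Section \ref{sec:finite} we deduce that $\mathcal S$, modulo isometries, is a countable union of finite-dimensional sets. The noise after $T_1$ is independent of $\mathcal S$, and it rules out all members that are not isometric to $g$.

\section{The stochastic direct problem}
\label{sec:direct}

Fix a smooth open set $\Omega$ and compact sets $K_0,K_1$ with
\[
K\subset\Omega,\qquad\overline\Omega\subset K_0^\inter,\qquad K_0\subset K_1^\inter,\qquad K_1\subset M^\inter,
\]
and fix $\kappa\in C_0^\infty(K_1^\inter;[0,1])$ with $\kappa=1$ near $K_0$. A constant is called \emph{universal} if it depends only on these choices and on $M$ and $g_0|_{M\setminus K}$. By the finite speed of propagation we may replace $\R^n$ by a torus $\T$ that contains the $3T$-neighborhood of $M$. We write $\norm\cdot_{(s)}$ for a fixed $H^s(\T)$ norm, $\norm\cdot_2$ for the Hilbert--Schmidt norm, and $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of $A$.

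\subsection{The measurement and its linearization}
Let $\XX$ consist of the $f\in H^{-n}(\R\times\p M)$ supported in $[0,T]\times\p M$. The series defining $W$ converges almost surely in $\XX$. Let $\p_t^{-1}$ denote integration from $-\infty$. Away from $\p M$ we have $(\p_t^2+\Delta_g)\p_t^{-2}u_g^f=2u_g^f$. By elliptic regularity, for every $k$ there is $j$ such that
\begin{equation}
\label{eq:anti}
\norm{\p_t^{-j}u_g^f}_{C^k([0,T]\times K_1)}\le C\norm f_\XX,\qquad g\in\G.
\end{equation}
We measure the data in the Hilbert space $\YY$ with the norm $\norm{\p_t^{-s_0}y}_{L^2((0,T)\times\p M)}$, where the integer $s_0=s_0(n)$ is large. We write $v_g^f$ for the solution of the equation in \eqref{eq:wave} that vanishes for large $t$.

\begin{lemma}
\label{lem:direct}
The map $g\mapsto L_g\in\mathcal L(\XX,\YY)$ extends to continuous metrics that equal $g_0$ outside $K_1$. It is twice differentiable with respect to the uniform norm, and its derivatives are bounded where $g$ and $g^{-1}$ are bounded. For $g\in\G$ and $f'\in C_0^\infty((0,T)\times\p M)$, the derivative in the direction $h$ satisfies
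\begin{align}
\label{eq:born}
\pair{L_g'(h)f,f'}&=\iint\BB_h(u_g^f,v_g^{f'})\,dV_g\,dt,\\
\BB_h(u,v)&=h(\nabla u,\nabla v)+\tfrac12(\tr_gh)\big(\p_tu\,\p_tv-g(\nabla u,\nabla v)\big).\nonumber
\end{align}
\end{lemma}

\begin{proof}
The operator $\Box_g=|g|^{1/2}(\p_t^2-\Delta_g)$ is in divergence form, and its coefficients are smooth functions of the matrix $g$. On functions vanishing for $t\le0$, the energy estimate bounds
\[
\Box_g^{-1}:C^{j+1}([0,T];H^{-1})\to C^j([0,T];H^1)
\]
in terms of the uniform norms of $g$ and $g^{-1}$. Hence $\Box_g^{-1}(\Box_{g'}-\Box_g)$ costs three time derivatives and gains the factor $\norm{g-g'}_\infty$. Now iterate the identity $u_g^f-u_{g'}^f=\Box_g^{-1}(\Box_{g'}-\Box_g)u_{g'}^f$, starting from \eqref{eq:anti} for $g_0$, and take traces. This gives the extension and the differentiability. Pairing the identity with $f'\delta_{\p M}$ and integrating by parts gives \eqref{eq:born}.
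\end{proof}

If a diffeomorphism $\varphi$ is the identity outside $K_1$, then $L_{\varphi^*g}=L_g$. Therefore $L_g'(\Lie_Vg)=0$ for vector fields $V$ supported in $K_1$, where $\Lie_V$ is the Lie derivative.

\subsection{A covering argument}
For an interval $I\subset(0,T)$, let $W_I$ be the part of $W$ on $I\times\p M$, and let $A_I$ be the restriction of $A\in\mathcal L(\XX,\YY)$ to $L^2(I\times\p M)$.

\begin{lemma}
\label{lem:cover}
Let $f_0\in\XX$ and $\mathcal K\subset\mathcal L(\XX,\YY)$. Suppose that for every small $\delta>0$ there is an integer $r\ge1$ such that $\mathcal K$ is covered by at most $\delta^{-r/4}$ balls of radius $\delta$, and $s_r(A_I)\ge\delta^{1/2}$ for all $A\in\mathcal K$. Then, almost surely, $A(f_0+W_I)\ne0$ for all $A\in\mathcal K$.
\end{lemma}

\begin{proof}
After doubling the radii we may take the centers in $\mathcal K$. If $A(f_0+W_I)=0$ and $\norm{f_0+W_I}_\XX\le R$, then $\norm{A'(f_0+W_I)}_\YY\le2R\delta$ for some center $A'$. The components of this vector along the first $r$ left singular vectors of $A'_I$ are independent Gaussians with variances at least $\delta$. The total probability is thus at most $\delta^{-r/4}(2R\delta^{1/2})^r$. Let $\delta\to0$ and then $R\to\infty$.
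\end{proof}

We recall from \cite{KT} that a bounded subset of $C^k(\T)$ is covered by
\begin{equation}
\label{eq:entropy}
\exp(C\delta^{-n/k})\quad\text{balls of radius $\delta$ in the uniform norm.}
\end{equation}
The next proposition is a version of the main result of \cite{HLO14} with finite time and with a null set independent of $\tilde g$.

\begin{proposition}
\label{prop:lens}
Let $g\in\G$ and $T>\ell(g)$. Almost surely, every $\tilde g\in\G$ with $L_{\tilde g}W=L_gW$ has the same scattering relation as $g$, and $\ell(\tilde g)=\ell(g)$.
\end{proposition}

\begin{proof}
Suppose that the $\tilde g$-geodesic from some strictly inward vector is trapped, or has a different length or exit vector from the $g$-geodesic. Let the $g$-geodesic enter and leave $M$ at times in $(0,T)$. Microlocalize the source near the corresponding entry covector of $\R\times\p M$, and the trace near the exit covector. By geometric optics and (A2), the map $f\mapsto u_g^f|_{\R\times\p M}$ becomes a Fourier integral operator that is associated with a canonical graph and is elliptic at the entry covector. The map for $\tilde g$ becomes smoothing. Weyl's law, applied to the normal operator, gives an integer $R$ such that
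\[
s_r\big((L_{\tilde g}-L_g)_{(0,T)}\big)\ge R^{-1}r^{-R},\qquad r\ge1.
\]
Divide all such $\tilde g$ into countably many classes by fixing $R$ and a bound for $\tilde g$ and $\tilde g^{-1}$ in $C^k$, where $k>4nR$. By Lemma \ref{lem:direct} and \eqref{eq:entropy}, Lemma \ref{lem:cover} applies to each class with $r=\lceil\delta^{-1/(4R)}\rceil$. So almost surely none of these metrics fits the record.

If the scattering relations agree, every maximal $\tilde g$-geodesic in $M$ has length either at most $\ell(g)$ or infinite. By (A1), the unit vectors whose geodesics have finite length form an open set, and so do those whose geodesics are longer than $\ell(g)$. The unit sphere bundle is connected, so the second set is empty.
\end{proof}

\section{Gaussian matrices}
\label{sec:gauss}

A \emph{Gaussian operator} is a finite sum $X=\sum_iG_iA_i$, where the $A_i$ are operators of finite rank between two complex Hilbert spaces. We put
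\[
\sigma(X)^2=\max(\norm{\E X^*X},\norm{\E XX^*}),\qquad\eta_X(R)=\E XRX^*,
\]
and regard $\eta_X$ as an operator between spaces of Hilbert--Schmidt operators. For $D\times D$ matrices the noncommutative Khintchine inequality gives $\E\norm X\le C\sigma(X)\sqrt{\log D}$. The logarithm would force $T$ to grow with the frequency, so we must remove it.

Let $p$ and $D$ be positive integers. We call $X$ \emph{$(p,B)$-diffuse in dimension $D$} if
\begin{itemize}
\item[(D1)] $\E\norm{\Pi'X\Pi}_2^2\le Bj(j/D)^{1/p}$ for all orthogonal projections $\Pi,\Pi'$ of rank at most $j\le D$,
\item[(D2)] $\sum_js_j(\eta_X)^{2p}\le B$.
\end{itemize}
We say that $X'$ \emph{dominates} $X$ if $\E|\lambda(X)|^2\le\E|\lambda(X')|^2$ for all complex linear functionals $\lambda$.

\begin{lemma}
\label{lem:closure}
Up to a change of $B$ that is independent of $D$, diffuseness is preserved by adjoints, by composition with uniformly bounded deterministic operators, by passing to a dominated operator, and by adding two jointly Gaussian diffuse operators.
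\end{lemma}

\begin{proof}
For (D1) all the claims are immediate, and so are the first two for (D2). With independent copies $X_k$ of $X$ we have
\[
\sum_js_j(\eta_X)^{2p}=\tr(\eta_X^*\eta_X)^p=\E|\tr(X_1^*X_2\cdots X_{2p-1}^*X_{2p})|^2.
\]
Replacing one factor at a time shows that this is monotone under domination. Finally, $X+X'$ is dominated by $\sqrt2$ times the sum of independent copies of $X$ and $X'$, for which $\eta=2\eta_X+2\eta_{X'}$.
\end{proof}

By (D1) with $j=1$, the map $(G_i)\mapsto X$ is Lipschitz in the operator norm with constant $(BD^{-1/p})^{1/2}$. If $F$ is $1$-Lipschitz in that norm, Gaussian concentration gives
\begin{equation}
\label{eq:conc}
\mathbb P(|F(X)-\E F(X)|>t)\le2\exp(-t^2D^{1/p}/(2B)).
\end{equation}

\begin{proposition}
\label{prop:gauss}
For every $p$ there is $C_p$ with the following property. Let $X$ be a Gaussian matrix with at most $D$ rows and columns that is $(p,B)$-diffuse in dimension $D$, and let $\sigma(X)\le\sigma$. Let $X_1,\dots,X_m$ be independent copies of $X$, and put $\bX q=m^{-1/2}(X_1q,\dots,X_mq)$. If $D\ge D_0(p,B,\sigma,m)$, then with probability at least $1-\exp(-D^{1/(2p)})$ we have $\norm\bX\le C_p\sigma$ and
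\[
\norm{\bX q}\ge(\E\norm{Xq}^2)^{1/2}-C_pm^{-1/4}\sigma\norm q\quad\text{for all }q.
\]
\end{proposition}

It is essential for us that $C_p$ does not depend on $B$.

\begin{proof}
By scaling, let $\sigma=1$. In the first three steps we prove that
\begin{equation}
\label{eq:logfree}
\E\norm X\le a_p
\end{equation}
for large $D$, with $a_p$ depending only on $p$. Let
\[
Y=\begin{pmatrix}0&X^*\\X&0\end{pmatrix}=\sum_iG_iA_i,\qquad\eta=\eta_Y.
\]
The $A_i$ are Hermitian, and $Y$ is diffuse by Lemma \ref{lem:closure}. The map $\eta$ is positive and self-adjoint with $\norm{\eta(1)}\le1$. It is therefore a contraction in both the operator norm and the Hilbert--Schmidt norm. Constants $C$ may depend on $p$ and $B$.

\emph{Step 1: comparison with a free model.} Let $\Psi(t)=\E e^{itY}$. If $\norm R_2=1$, then $R$ has trace norm at most $\sqrt{2D}$. By the Gaussian Poincar\'e inequality the variance of $\tr(R^*e^{isY})$ is then at most $Cs^2D^{1-1/p}$. We apply this to the first $J=\lceil D^{1/(2p)}\rceil$ singular vectors of $\eta$, and use $s_J(\eta)\le CJ^{-1/(2p)}$ on their complement. With $c=1/(4p^2)$ this gives
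\[
\E\norm{\eta(e^{isY}-\Psi(s))}_2^2\le CJs^2D^{1-1/p}+CJ^{-1/p}D\le C(1+s^2)D^{1-2c}.
\]
Gaussian integration by parts now yields, for $t\ge0$,
\begin{equation}
\label{eq:SD}
\Psi'(t)=-\int_0^t\E\,\eta(e^{isY})e^{i(t-s)Y}ds=-\int_0^t\eta(\Psi(s))\Psi(t-s)\,ds+\mathcal E(t),
\end{equation}
where $\norm{\mathcal E(t)}_2\le C(1+t)^2D^{1/2-c}$.

Let $l_i$ be the creation operators on the full Fock space, so that $l_i^*l_j=\delta_{ij}$. Put $Y_0=\sum_iA_i\otimes(l_i+l_i^*)$. Then $\norm{Y_0}\le2\norm{\sum_iA_i^2}^{1/2}\le2$. Decomposing at the first return to the vacuum shows that the vacuum expectations $M_k$ of $Y_0^k$ satisfy $M_k=\sum_{a+b=k-2}\eta(M_a)M_b$. Hence the vacuum expectation $\Psi_0(t)$ of $e^{itY_0}$ solves \eqref{eq:SD} with $\mathcal E=0$. Since $\Psi$ and $\Psi_0$ are contractions,
\[
\norm{(\Psi-\Psi_0)'(t)}_2\le2\int_0^t\norm{(\Psi-\Psi_0)(s)}_2\,ds+\norm{\mathcal E(t)}_2.
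\]
Gr\"onwall's inequality gives
\begin{equation}
\label{eq:char}
|\tr\Psi(t)-\tr\Psi_0(t)|\le Ce^{2|t|}D^{1-c}.
\end{equation}

\emph{Step 2: few eigenvalues are large.} Let $\mathcal N(a)$ be the number of eigenvalues of $Y$ larger than $a$. The function
\[
\mu\mapsto\Big(1-\frac{\sin(\mu/2)}{\mu/2}\Big)^k
\]
is non-negative, at most $6^{-k}$ for $|\mu|\le2$, and at least $2^{-k}$ for $|\mu|\ge4$. It is the Fourier transform of a measure on $[-k/2,k/2]$ with total variation at most $2^k$. By \eqref{eq:char},
\[
\E\mathcal N(4)\le CD\big(3^{-k}+(4e)^kD^{-c}\big)\le CD^{1-c/4}\quad\text{for }k=\lfloor\tfrac c4\log D\rfloor.
\]
Thus the $\lceil D^{1-c/5}\rceil$-th largest eigenvalue, if it exists, is at most $4$ with probability at least $1/2$. By \eqref{eq:conc}, $\mathcal N(5)\le D^{1-c/5}$ outside an event of probability $O(D^{-\infty})$.

\emph{Step 3: no eigenvalue is large.} Let $a\ge5$. Choose a smooth $\phi$ with $0\le\phi'\le2$ that equals $0$ below $a+1$ and $1$ above $a+2$. Let $\mu_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of $Y$, and put $c_{jk}=\sum_i|\pair{A_ie_j,e_k}|^2$. Then $c_{jk}=c_{kj}$ and $\sum_kc_{jk}\le1$. Integration by parts gives
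\[
6\,\E\tr\phi(Y)\le\E\tr(Y\phi(Y))=\E\sum_{j,k}c_{jk}\frac{\phi(\mu_j)-\phi(\mu_k)}{\mu_j-\mu_k}.
\]
If $\mu_k\le a$, the divided difference is at most $\phi(\mu_j)$. So the pairs with $\min(\mu_j,\mu_k)\le a$ contribute at most $2\tr\phi(Y)$. The other pairs contribute at most $2\tr(\Pi\eta(\Pi))$, where $\Pi=1_{(a,\infty)}(Y)$. Condition (D1) bounds this trace for every projection, and Step 2 bounds the rank of $\Pi$. Hence
\[
\E\mathcal N(a+2)\le CD^{-c/(5p)}\,\E\mathcal N(a)+O(D^{-\infty}).
\]
After $10p/c$ iterations the expectation is $O(1/D)$. Together with \eqref{eq:conc}, this proves \eqref{eq:logfree}.

\emph{Step 4: decoupling.} Let $\bX'$ be an independent copy of $\bX$. Jensen's inequality and the rotation $(\bX,\bX')\mapsto(\bX+\bX',\bX-\bX')/\sqrt2$ give
\[
\E\norm{\bX^*\bX-\E X^*X}\le\E\norm{\bX^*\bX-\bX'^*\bX'}\le2\,\E\norm{\bX^*\bX'}.
\]
Condition on $\bX$ and put $\mu=\max_l\norm{X_l}$. The Gaussian matrix $\mu^{-1}m^{-1/2}\sum_lX_l^*X_l'$ has $\sigma\le1$. By Lemma \ref{lem:closure} it is diffuse, with a constant independent of $\bX$. Applying \eqref{eq:logfree} to it, we bound the right-hand side by $2a_pm^{-1/2}\E\mu$. Moreover $\E\mu\le2a_p$ for large $D$, by \eqref{eq:conc} and \eqref{eq:logfree}. It follows that
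\[
\E\norm\bX\le2a_p,\qquad\E\sup_{\norm q\le1}\big((\E\norm{Xq}^2)^{1/2}-\norm{\bX q}\big)\le2a_pm^{-1/4}.
\]
Both random variables are Lipschitz functions of $\bX$, and concentration completes the proof.
\end{proof}

\section{Correlations of the linearized measurement}
\label{sec:corr}

Fix $\ell>0$ and put $\G_\ell=\{g\in\G;\ \ell(g)\le\ell\}$. In this section $g\in\G_\ell$ is fixed, and constants may depend on $g$ unless they are called universal. We use the semiclassical calculus \cite{Zworski} with parameter $\hbar$ and the standard quantization $\Op_\hbar$ on $\T$. Vectors, covectors and tensors are identified with their components in the orthonormal frame $g^{-1/2}\p_x$, and scalar operators act componentwise. We write $d=d(x,y)$ for the distance, $\Phi_t$ for the unit speed geodesic flow on $T^*\T\setminus0$, and
\[
P=\sqrt{-\Delta_g},\qquad U(t)=e^{-itP},\qquad D_t=i\p_t.
\]
Fix $\beta_0,\beta_1,\beta_2\in C_0^\infty((1/2,2);[0,1])$ with $\beta_0=1$ near $1$ and $\beta_{j+1}=1$ near $\supp\beta_j$. By Weyl's law there is an integer $D\asymp\hbar^{-n}$ that bounds the rank of $\Pi_\hbar=1_{[0,5]}(\hbar P)$ on symmetric tensors.

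\subsection{Products of waves}
Let $Q_1,Q_2$ be pseudodifferential operators microlocalized in $1/2<|\theta|<2$. We recall the short time parametrix, see e.g.\ \cite{Sogge}. There is $t_0>0$ such that for $|t|\le t_0$ the kernel of $Q_1U(t)Q_2$ is
\begin{equation}
\label{eq:param}
k(t,x,y)=(2\pi\hbar)^{-n}\int e^{i(z\cdot\theta-t|\theta|)/\hbar}\alpha(t,z,y,\theta;\hbar)\,d\theta+O(\hbar^\infty),\qquad z=\exp_y^{-1}x.
\end{equation}
The amplitude has uniformly bounded derivatives and compact support in $\theta\ne0$, $|z|<2t_0$. At $t=0$, $z=0$ its leading term is the principal symbol of $Q_1Q_2$. Stationary phase in $\theta/|\theta|$ and integration by parts in $|\theta|$ give
\begin{equation}
\label{eq:kbound}
|k(t,x,y)|\le C\hbar^{-n}\pair{d/\hbar}^{-(n-1)/2}\pair{(|t|-d)/\hbar}^{-2}.
\end{equation}
For $d\ge\hbar$ they also give, modulo $O(\hbar^\infty)$,
\begin{equation}
\label{eq:cone}
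\begin{gathered}
k=\hbar^{-n}\sum_\pm F_\pm\big((t\mp d)/\hbar,x,y\big),\\
|F_\pm(\tau,x,y)|+d\,|\nabla_xF_\pm(\tau,x,y)|\le C(d/\hbar)^{-(n-1)/2}\pair\tau^{-2}.
\end{gathered}
\end{equation}

Let $k_1,k_2$ be two such kernels, whose amplitudes $\alpha_1,\alpha_2$ may depend smoothly on a parameter $s$. For $\varrho\in C_0^\infty(\R^2)$ supported in $|t-s|<t_0$, put
\begin{equation}
\label{eq:Skernel}
S(x,y)=\hbar^{n-1}\iint\varrho(t,s)\,k_2(t-s,x,y)\,\overline{k_1(t-s,x,y)}\,dt\,ds.
\end{equation}
Throughout this section we use the variables
\[
\xi=\theta_2-\theta_1,\qquad\zeta=(\theta_1+\theta_2)/2,\qquad\omega=(|\theta_1|+|\theta_2|)/2.
\]

\begin{lemma}
\label{lem:symbol}
The operator $\hbar^2S:H^{-1}\to H^1$ is uniformly bounded. Away from $\xi=0$, $S$ is a semiclassical pseudodifferential operator with principal symbol
\[
(2\pi)^{1-n}\int_{\xi^\perp}\int(\varrho\,\alpha_2\overline{\alpha_1})|_{t=s,\,z=0}\,ds\,\frac\omega{|\xi|}\,d\zeta.
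\]
\end{lemma}

\begin{proof}
Let $\hat\alpha$ be the Fourier transform in $t-s$ of $\int\varrho\,\alpha_2\overline{\alpha_1}\,ds$. It is rapidly decreasing, and we suppress its smooth dependence on $(x,y,\theta_1,\theta_2)$. Since $|\theta_2|-|\theta_1|=\zeta\cdot\xi/\omega$, we have $S=(2\pi\hbar)^{-n}\int e^{iz\cdot\xi/\hbar}\tilde S\,d\xi$ with
\[
(2\pi)^n\tilde S=\frac1\hbar\int\hat\alpha\Big(\frac{\zeta\cdot\xi}{\hbar\omega}\Big)d\zeta=\frac1{|\xi|}\int_{\xi^\perp}\int_\R\hat\alpha(\mu/\omega)\,d\mu\,d\zeta',\qquad\zeta=\zeta'+\frac{\hbar\mu\xi}{|\xi|^2}.
\]
Using the first formula for $|\xi|\le\hbar$ and the second for $|\xi|\ge\hbar$, we get $|\p_{x,y}^\gamma\p_\xi^{\gamma'}\tilde S|\le C(|\xi|+\hbar)^{-1-|\gamma'|}$. As $\xi$ is bounded on the support, $\hbar^2\tilde S$ is a bounded family of symbols of order $-2$ in $\xi/\hbar$. This proves the first claim. The second follows by expanding the second formula in $\hbar$.
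\end{proof}

Let $E_j(t)=Q_jU(t)\beta_2(\hbar P)$, let $\rho\in C_0^\infty(\R)$ be supported in an interval shorter than $t_0$, and let $\mathcal V$ be a differential operator of order at most one. With an orthonormal eigenbasis $(\phi_i)$ of $P$, define
\begin{equation}
\label{eq:elem}
Xq=\hbar^{(n-1)/2}\sum_iG_i\int\rho(t)\,E_2(t)^*\big[(\hbar\mathcal Vq)\,E_1(t)\phi_i\big]dt,\qquad q\in L^2(\T).
\end{equation}

\begin{lemma}
\label{lem:diffuse}
The operator \eqref{eq:elem} satisfies $\sigma(X)\le C$ and is $(p,B)$-diffuse in dimension $D$, where $p=4(n+1)^2$ and $B,C$ are independent of $\hbar$.
\end{lemma}

\begin{proof}
Let $k(t-s)$ be the kernel of $E_1(t)E_1(s)^*$ and let $\eta=\eta_X$. Then $\eta^*(R)=\hbar\mathcal V^*S_R\,\hbar\mathcal V$, where $S_R$ has the kernel
\[
\hbar^{n-1}\iint\rho(t)\rho(s)\,[E_2(t)RE_2(s)^*](x,y)\,\overline{k(t-s,x,y)}\,dt\,ds.
\]
Lemma \ref{lem:symbol} bounds $\E X^*X=\eta^*(1)$. By the Leibniz rule, $X$ is also a finite sum of operators of the form \eqref{eq:elem} with $\hbar\mathcal V$ replaced by $1$. For such an operator, with $v=\rho E_2\psi$, \eqref{eq:kbound} gives
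\[
\E\norm{X^*\psi}^2\le\hbar^{n-1}\iiint|k(t-s,x,x)|\,|v(t,x)|\,|v(s,x)|\,dt\,ds\,dx\le C\norm\psi^2.
\]
Thus $\sigma(X)\le C$. For $r\ge1$ write $\eta=\eta_{\rm far}+\eta_{\rm near}$, where the kernel of the argument is restricted to $d>r\hbar$ and to $d\le r\hbar$, respectively.

\emph{The far part.} We claim that
\begin{equation}
\label{eq:far}
\norm{\eta_{\rm far}}\le Cr^{-1/2}.
\end{equation}
Let $v=\rho E_2\psi$, fix $y$ and $c\in\R$, and put $v_\pm(x)=v(c\pm d(x,y),x)$. In $L^2(\R\times\T)$ both $\p_tv$ and $(\p_t^2-\Delta_g)v$ are $O(\hbar^{-1})\norm\psi$. The energy identity in the region $t<c\pm d$ therefore gives
\[
\norm{\nabla v_\pm}^2\le2\iint|\p_tv|\,|(\p_t^2-\Delta_g)v|\le C\hbar^{-2}\norm\psi^2.
\]
The Sobolev inequality on time intervals of length $\hbar$ gives $\int_{d\le b}|v_\pm|^2\le C(b/\hbar)\norm\psi^2$ for $b\ge\hbar$. Summing over dyadic $b$, we obtain
\begin{equation}
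\label{eq:flux}
\norm{\hbar\nabla v_\pm}+\norm{(\hbar/d)v_\pm}_{L^2(d\ge\hbar)}\le C\norm\psi.
\end{equation}

By duality, \eqref{eq:far} is a bound for the kernel of $\eta^*(R)$ in $L^2(d>r\hbar)$. The factor $\hbar\mathcal V$ in the variable $y$ can be absorbed in $E_2(s)$ or in $k$. For fixed $s$ we have $[E_2(t)RE_2(s)^*](\cdot,y)=E_2(t)\psi_y$ with $\int\norm{\psi_y}^2dy\le C\norm R_2^2$. For $v=\rho E_2\psi_y$, formula \eqref{eq:cone} gives
\[
\hbar^{n-1}\int v(t,x)\overline{k(t-s,x,y)}\,dt=\sum_\pm\int v(s+\hbar\tau\pm d,x)\overline{F_\pm(\tau,x,y)}\,d\tau.
\]
Apply $\hbar\mathcal V^*$ in $x$. By \eqref{eq:cone} and \eqref{eq:flux}, the result has norm at most $Cr^{-1/2}\norm{\psi_y}$ in $L^2(d>r\hbar)$. Integration in $y$ and $s$ proves \eqref{eq:far}.

\emph{The near part.} The kernel $\mathcal Q(x,y;x',y')$ of $\eta_{\rm near}^*\eta_{\rm near}$ is bounded by a finite sum of terms
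\[
\hbar^{2n-2}\int|k(t-s,x,y)\,k(t'-s',x',y')\,k(t-t',x,x')\,k(s-s',y,y')|\,dt\,ds\,dt'ds'.
\]
The times range over $\supp\rho$, and each $k$ stands for a kernel that obeys \eqref{eq:kbound}. We bound the first factor by $C\hbar^{-n}$ and integrate the other three. Since $|d(x,x')-d(y,y')|\le2r\hbar$, we get
\begin{equation}
\label{eq:near}
|\mathcal Q|\le Cr^n\hbar^{2-2n-1}\pair{d(x,x')/\hbar}^{1-n}\le Cr^n\hbar^{-n}d(x,x')^{1-n}.
\end{equation}
The $(n+1)$-fold iterate of the kernel $d^{1-n}$ is bounded, and each integral in $y$ contributes $C(r\hbar)^n$. Hence $\tr\mathcal Q^{n+1}\le Cr^{2n(n+1)}$, and
\[
s_j(\eta)\le Cr^{-1/2}+Cr^nj^{-1/(2n+2)}.
\]
The choice $r=j^{1/((n+1)(2n+1))}$ proves (D2).

Let $\Pi$ be a projection of rank at most $j$, and put $V(x)=\int_{d\le r\hbar}|\Pi(x,y)|\,dy$ and $b=r^nj/D$. The inequality $2|\Pi(x,y)|\le\Pi(x,x)+\Pi(y,y)$ gives $\int V\le Cb$, and the Cauchy--Schwarz inequality gives $\int V^2\le Cb$. Splitting at $d(x,x')=b^{1/n}$, we find
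\[
\iint V(x)V(x')\,d(x,x')^{1-n}dx\,dx'\le Cb^{1+1/n}.
\]
With \eqref{eq:far} and \eqref{eq:near} this yields
\[
\E\norm{\Pi'X\Pi}_2^2=\tr(\Pi'\eta(\Pi))\le j^{1/2}\norm{\eta(\Pi)}_2\le Cj\big(r^{-1/2}+r^{n+1/2}(j/D)^{1/(2n)}\big).
\]
The choice $r=(D/j)^{1/(2n(n+1))}$ proves (D1).
\end{proof}

\subsection{Time translations and free waves}
Choose $\rho_1\in C_0^\infty((0,7\ell);[0,1])$ equal to $1$ on $[\ell,6\ell]$, and $\rho_2\in C_0^\infty((4\ell,5\ell);[0,1])$ equal to $1$ on an interval of length $\ell/2$.

\begin{lemma}
\label{lem:J}
There are operators $J_j=\beta_2(\hbar P)J_j:L^2(\R\times\p M)\to L^2(\T)$, $j=1,2$, such that
\[
\beta_1(\hbar D_t)u_g^{\rho_1f}=\hbar U(t)J_1f,\qquad\beta_1(\hbar D_t)v_g^{\rho_2f}=\hbar U(t)J_2f
\]
modulo $O(\hbar^\infty)\norm f_{H^{-n}}$ in $C^\infty([0,7\ell]\times K_1)$. They are Fourier integral operators associated with canonical graphs that take the time frequency to $|\theta|$. The principal symbol $\Gamma_j$ of $J_jJ_j^*$ is bounded by a universal constant. If $\beta_1(|\theta|)=1$ and the ray $t\mapsto\Phi_t(x,\theta)$ enters $M$ at time $t_1$, meets $K_1$, and leaves $M$ at time $t_2$, then $\Gamma_j(x,\theta)\ge\rho_j(t_j)^2/16$.
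\end{lemma}

\begin{proof}
By (A1), nearly tangential chords are short and miss $K_1$. So there is a universal $c_0>0$ such that geodesics through $K_1$ cross $\p M$ at an angle $\vartheta$ to the normal with $\cos\vartheta\ge3c_0$. Let $\Theta_1$ be a pseudodifferential operator with a compactly supported symbol taking values in $[0,1]$. Over $\p M$ and for $1/2\le|\theta|\le2$, let the symbol equal $1$ near the inward covectors with $\cos\vartheta\ge2c_0$, and let it be supported in the inward covectors with $\cos\vartheta>c_0$. Put $F=\rho_1f\delta_{\p M}$ and
\[
J_1f=\frac{i\beta_1(\hbar P)}{2\hbar P}\int U(-s)\Theta_1F(s)\,ds.
\]
By (A2), at the frequencies in $\supp\beta_1$ no forward ray from $(1-\Theta_1)F$ reaches $K_1$, and no backward ray from $\Theta_1F$ does. By propagation of singularities we may therefore replace $u_g^{\rho_1f}$ on $K_1$ by the difference of the forward and backward solutions with source $\Theta_1F$. By Duhamel's formula, $\beta_1(\hbar D_t)$ maps this difference to $\hbar U(t)J_1f$.

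The adjoint $J_1^*$ is the restriction of a free wave to $\R\times\p M$, microlocalized to transversally entering rays. A ray enters $M$ at most once, so the canonical relation is a graph. The flux of $|U(t)\psi|^2$ through $\p M$ along a ray is $\cos\vartheta\,|U(t)\psi|^2$ to leading order. Hence
\[
\Gamma_1=\frac{\rho_1(t_1)^2\,\Theta_1^2\,\beta_1(|\theta|)^2}{4|\theta|^2\cos\vartheta},
\]
where $\vartheta$ and the symbol of $\Theta_1$ are evaluated at the entry. This gives both bounds. The operator $J_2$ is constructed in the same way from outward covectors.
\end{proof}

Let $T\ge7m\ell$. For $l=0,\dots,m-1$ and tensors $h$ on $\T$, define
\[
X_lh=\hbar^{(n-1)/2}\beta_0(\hbar D_t)\,\rho_2\,[L_g'(\kappa h)W](\cdot+7l\ell),\qquad\bX=m^{-1/2}(X_0,\dots,X_{m-1}).
\]
We compare these with the operators $X_l^\circ$ given by
\[
(X_l^\circ h,f)_{L^2}=\hbar^{(n+3)/2}\iint\rho_1\kappa\,\BB_h\big(U(t)J_1W(\cdot+7l\ell),\ \overline{U(t)J_2\beta_0(\hbar D_t)f}\big)\,dV_g\,dt.
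\]
The $X_l^\circ$ are independent and identically distributed, because $J_1$ contains the cutoff $\rho_1$. We call an operator that is linear in $W$ \emph{negligible} if its norm from $H^{-r}$ to $L^2$ is $O(\hbar^r)\norm W_\XX$ for every $r$.

\begin{lemma}
\label{lem:model}
The operators $X_l-X_l^\circ$ and $X_l^\circ(1-\Pi_\hbar)$ are negligible. If its domain is given the norm $\hbar^{-1}\norm h_{(-1)}$, then $X_l^\circ\Pi_\hbar$ has $\sigma\le C$, is $(p,B)$-diffuse in dimension $D$, and is a matrix with at most $D$ rows and columns.
\end{lemma}

\begin{proof}
Translate time by $7l\ell$ and use \eqref{eq:born} with $\overline{f'}=\rho_2\beta_0(\hbar D_t)f$. Time derivatives can be moved from $u$ to $v$. By \eqref{eq:anti}, a change of $v$ that is $O(\hbar^\infty)$ in $C^\infty$ is thus negligible. By Lemma \ref{lem:J} and propagation of singularities, we may replace $\overline v$ by $\hbar\rho_1U(t)J_2\beta_0(\hbar D_t)f$. On $K_1$ this function is $O(\hbar^\infty)$ outside $3\ell<t<5\ell$, and its time frequency lies in $\supp\beta_0$. So we may replace $u$ by $\beta_1(\hbar D_t)u$. Rays that meet $K_1$ during $(3\ell,5\ell)$ have entered $M$ while $\rho_1=1$. Hence the source may be multiplied by $\rho_1$, and Lemma \ref{lem:J} gives $X_l^\circ$. The product of the two waves has frequencies $|\xi|\le4$, so $X_l^\circ(1-\Pi_\hbar)$ is negligible.

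Write $h=\hbar\sum_{|\gamma|\le1}\p^\gamma q_\gamma$, where $q_\gamma$ is linear in $h$ and $\norm{q_\gamma}\le C\hbar^{-1}\norm h_{(-1)}$. Split $\rho_1$ by a partition of unity into pieces with short supports. Then $X_l^\circ$ is a finite sum of terms, each dominated by a multiple of an operator \eqref{eq:elem} composed with bounded operators. The domination holds because $\E|\lambda(J_1W)|^2\le\norm{J_1}^2\sum_i|\lambda(\phi_i)|^2$ for linear functionals $\lambda$. Now apply Lemmas \ref{lem:closure} and \ref{lem:diffuse}. The ranks of $\Pi_\hbar$ and $J_2$ are at most $D$.
\end{proof}

\subsection{Backscattering}
If $|\theta_1|=|\theta_2|$, then $\zeta\perp\xi$ and $\omega^2=|\zeta|^2+|\xi|^2/4$. On waves with these frequencies, $\hbar^2\BB_h(u,\overline v)$ has the symbol
\[
h(\theta_1,\theta_2)+\tfrac12(\tr h)(\omega^2-\theta_1\cdot\theta_2)=\pair{h,e_{\xi,\zeta}},\qquad e_{\xi,\zeta}=\zeta\otimes\zeta+\tfrac14|\xi|^2I_{\xi^\perp}.
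\]
On symmetric matrices, let $\pi_0(\xi)$ be the orthogonal projection onto the multiples of $I_{\xi^\perp}$, and let $\pi_1(\xi)$ be that onto the trace-free matrices that annihilate $\xi$. Put $\pi=\pi_0+\pi_1$.

For small $\e>0$ and $j=1,\dots,4$, choose $\chi_j\in C_0^\infty((0,\infty);[0,1])$ that equals $1$ for $|\log\omega|\le(2j-1)\e$ and is supported in $|\log\omega|<2j\e$. We take $\e$ so small that $\beta_0=1$ on $\supp\chi_4$. For an integer $N\ge1/\e$ define
\begin{align*}
w(\omega)&=\chi_2(\omega)\,\omega^{-N},&b&=N^{(n-1)/4}(\pi_0+N\pi_1)+1-\pi,\\
a&=\chi_3(|\xi|/2)\,(|\xi|/2)^N\,b,&a'&=\kappa\,\chi_1(|\xi|/2)\,\pi,
\end{align*}
and put $Z=w(\hbar D_t)X_0^\circ\Pi_\hbar\Op_\hbar(a)$.

\begin{lemma}
\label{lem:back}
There are universal $c_1,C_1>0$ with the following property. Let $\e$ be small enough, depending on $g$, and let $N\ge1/\e$. Then, as $\hbar\to0$,
\[
\E\norm{Zq}^2\ge c_1^2\ell\,\norm{\Op_\hbar(a')q}^2-o(1)\norm q^2,\qquad\sigma(Z)\le C_1\sqrt\ell.
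\]
\end{lemma}

\begin{proof}
The factor $\Pi_\hbar$ can be dropped. Both $\E Z^*Z$ and $\E ZZ^*$ are integrals over two interaction points $(t,x)$ and $(s,y)$ with $x,y\in K_1$. Let $k_1(t,x;s,y)$ and $k_2(t,x;s,y)$ be the kernels of
\[
U(t)J_1J_1^*U(-s)\qquad\text{and}\qquad U(t)J_2w(\hbar D_t)^2J_2^*U(-s),
\]
with the derivatives in $\hbar^2\BB$ applied to them. Then $\E Z^*Z=\Op_\hbar(a)^*\kappa S\kappa\Op_\hbar(a)$, where $S$ is a matrix of sums of kernels $\hbar^{n-1}\iint\rho_1(t)\rho_1(s)k_2\overline{k_1}\,dt\,ds$. Similarly, $\E\norm{Z^*f}^2$ is a quadratic form in $\hbar\p_{t,x}v$, where $v=U(t)J_2w(\hbar D_t)f$, with kernels
\begin{equation}
\label{eq:ZZ}
\hbar^{n-1}\rho_1(t)\rho_1(s)\,R(x,y)\,k_1(t,x;s,y),\qquad R=\kappa\Op_\hbar(a)\Op_\hbar(a)^*\kappa.
\end{equation}

\emph{Distant times.} We show that the region $|t-s|\ge t_0/2$ contributes $O(\hbar^\infty)$. Let $\theta_j$ be the frequencies of the two waves at $x$, and $\theta_j'$ those at $y$. By the calculus of wave front sets, a contribution requires that the four frequencies have a common length $\omega\in\supp w$, that $\theta_2-\theta_1$ and $\theta_2'-\theta_1'$ lie in $\supp a$, and that $\Phi_{t-s}(y,\theta_1')=(x,\theta_1)$. For $\E Z^*Z$ it also requires $\Phi_{t-s}(y,\theta_2')=(x,\theta_2)$. For $\E ZZ^*$ it requires instead $x=y$ and $\theta_2-\theta_1=\theta_2'-\theta_1'$.

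On the supports $|\xi|\ge2\omega e^{-10\e}$. Hence $\theta_2=-\theta_1+O(\sqrt\e)$ and $\theta_2'=-\theta_1'+O(\sqrt\e)$. Suppose that such configurations exist for a sequence $\e\to0$. In the limit we get $\tau\ne0$ and unit covectors over $K_1$ with $\Phi_\tau(y,\theta')=(x,\theta)$, and with either $\Phi_\tau(y,-\theta')=(x,-\theta)$ or $(y,\theta')=(x,\theta)$. In both cases $\Phi_{2\tau}(y,\theta')=(y,\theta')$. A closed geodesic through $K_1$ contradicts $\ell(g)<\infty$ and (A2). Thus there are no such configurations when $\e$ is small, whatever $N$ is.

\emph{The operator $\E Z^*Z$.} For $|t-s|<t_0$, Egorov's theorem puts $k_1$ and $k_2$ in the form \eqref{eq:param}. By Lemma \ref{lem:symbol}, $\E Z^*Z$ is pseudodifferential, and its principal symbol is the quadratic form
\begin{equation}
\label{eq:symb}
q\mapsto(2\pi)^{1-n}\kappa^2\int_{\xi^\perp}\Gamma\,w(\omega)^2\,|\pair{q,ae_{\xi,\zeta}}|^2\,\frac\omega{|\xi|}\,d\zeta,
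\end{equation}
where $\Gamma=\int\rho_1(t)^2\,\Gamma_1(\Phi_{-t}(x,\theta_1))\,\Gamma_2(\Phi_{-t}(x,\theta_2))\,dt$. In the rest of the proof $c$ and $C$ are universal. Clearly $\Gamma\le C\ell$. There is an interval of times $t$, of length $\ell/2$, for which the ray through $(t,x,\theta_2)$ leaves $M$ while $\rho_2=1$. For these $t$ the ray through $(t,x,\theta_1)$ has entered while $\rho_1=1$. Thus $\Gamma\ge c\ell$ on the support of the integrand.

Since $(|\xi|/2\omega)^2=1-|\zeta|^2/\omega^2$, we have
\begin{equation}
\label{eq:weight}
w(\omega)^2|ae_{\xi,\zeta}|^2\le CN^{(n-1)/2}(1+N^2|\zeta|^4)\,e^{-N|\zeta|^2/4}.
\end{equation}
So \eqref{eq:symb} is at most $C\ell|q|^2$. For the lower bound, let $|\xi|/2\in\supp\chi_1$ and keep only $|\zeta|\le N^{-1/2}|\xi|/2$. There $\chi_2(\omega)=\chi_3(|\xi|/2)=1$ and $(|\xi|/2\omega)^{2N}\ge1/e$. After the substitution $\zeta=N^{-1/2}\zeta'$, the form \eqref{eq:symb} is at least
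\[
c\ell\kappa^2\int_{\zeta'\perp\xi,\ |\zeta'|\le1/2}\Big|\Big(\frac{|\xi|^2}4+\frac{|\zeta'|^2}{(n-1)N}\Big)\tr(\pi_0q)+(\pi_1q)(\zeta',\zeta')\Big|^2d\zeta'\ge c\ell\kappa^2|\pi q|^2.
\]
The last step uses that the two summands are orthogonal on spheres. The sharp G\aa rding inequality gives the claimed lower bound, and also $\norm{\E Z^*Z}\le C\ell$ for small $\hbar$.

\emph{The operator $\E ZZ^*$.} In \eqref{eq:ZZ}, write $R$ as an oscillatory integral with phase $z\cdot\xi$, and insert \eqref{eq:param} for $k_1$. Use $\theta_2=\xi+\theta_1$ and polar coordinates for $\theta_1$ as variables. The phase becomes $z\cdot\theta_2-(t-s)|\theta_1|$, so \eqref{eq:ZZ} is the kernel of a pseudodifferential operator of order zero on $\R\times\T$. At the frequencies of the free wave $v$, the resulting form in $v$ has the principal symbol
\[
\mu(t,x,\theta_2)=(2\pi)^{1-n}\rho_1^2\kappa^2\int_{|\theta_1|=|\theta_2|}\Gamma_1(\Phi_{-t}(x,\theta_1))\,|ae_{\xi,\zeta}|^2\,dS(\theta_1).
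\]
By \eqref{eq:weight} and $2\zeta=\theta_1+\theta_2$, we have $w(|\theta_2|)^2\mu\le C$. Since $v=w(\hbar P)U(t)J_2f+O(\hbar)\norm f$, it follows that $\E\norm{Z^*f}^2\le(C\ell+o(1))\norm f^2$.
\end{proof}

\section{Ellipticity by independent time windows}
\label{sec:elliptic}

We now fix a universal integer $m$ such that $C_pC_1m^{-1/4}\le c_1/40$, where $p=4(n+1)^2$. In this section $T\ge7m\ell$.

\begin{lemma}
\label{lem:uniform}
Almost surely the following holds for all $g\in\G_\ell$. There are $\e>0$ and $C_g$ such that for every integer $N\ge1/\e$, all sufficiently small $\hbar\in\{e^{-\e j};\ j\in\mathbb N\}$, and all $h$ and $q$,
\begin{align}
\label{eq:I}
\norm{\bX h}&\le C_g\hbar^{-1}\norm h_{(-1)},\\
\label{eq:II}
\norm{w(\hbar D_t)\bX\Op_\hbar(a)q}&\ge c_1\sqrt\ell\,\big(\norm{\Op_\hbar(a')q}-\tfrac1{10}\norm q\big).
\end{align}
\end{lemma}

\begin{proof}
First fix $g$, and choose $\e$ by Lemma \ref{lem:back} with $1/\e$ an integer. By Lemmas \ref{lem:closure} and \ref{lem:model}, Proposition \ref{prop:gauss} applies to $X_0^\circ\Pi_\hbar$ and to $Z$. Negligible terms are harmless when $\norm W_\XX\le1/\hbar$, and this norm has a Gaussian tail. Hence there are $\nu=\nu(n)>0$ and an integer $C_g$ with the following property. For each $N$ and $\hbar\le\hbar_0(g,N)$, the inequalities hold with $C_g/2$ and $1/20$ in place of $C_g$ and $1/10$, outside an event of probability $\exp(-\hbar^{-\nu})$.

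We now let $g$ vary. It suffices to prove \eqref{eq:I}, with the constant $3C_g/4$, for trigonometric polynomials of degree at most $\hbar^{-2}$. Indeed, for each $g$ the operator $\bX$ is negligible on the remaining frequencies. After this restriction, Lemma \ref{lem:direct} and the formulas for $a$ and $a'$ show that replacing $g$ by $g'$ changes the operators in \eqref{eq:I} and \eqref{eq:II} by at most
\[
C\hbar^{-k_0}\norm{g-g'}_\infty(1+\norm W_\XX)
\]
in the relevant operator norms, where $k_0$ depends only on $n$. The norms of $L^2(dV_g)$ and $L^2(dV_{g'})$ differ by a factor $1+O(\norm{g-g'}_\infty)$.

Let $k>n(k_0+1)/\nu$. Divide the pairs $(g,N)$ into countably many classes by fixing $\e$, $C_g$, $N$, a lower bound for $\hbar_0$, and a bound for $g$ and $g^{-1}$ in $C^k$. By \eqref{eq:entropy}, each class contains an $\hbar^{k_0+1}$-net with $\exp(o(\hbar^{-\nu}))$ elements. By the Borel--Cantelli lemma, almost surely the stronger inequalities hold on these nets for all small $\hbar=e^{-\e j}$. The perturbation bound extends them to the whole class.
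\end{proof}

\begin{proposition}
\label{prop:elliptic}
Almost surely, for every $g\in\G_\ell$ there are $N$ and $C$ such that
\[
\norm h_{(-N)}\le C\big(\norm{L_g'(h)W}_\YY+\norm{\dv_gh}_{(-N-1)}+\norm h_{(-N-1)}\big)
\]
for all continuous symmetric tensors $h$ supported in $K_0$.
\end{proposition}

\begin{proof}
Fix a realization as in Lemma \ref{lem:uniform}, a metric $g$, and $N>\max(1/\e,s_0+1)$. Let $\mathcal R$ denote any quantity bounded by the right-hand side of the claim, with a constant that may depend on $N$, $g$ and $W$. For a family indexed by the small $\hbar=e^{-\e j}$ in Lemma \ref{lem:uniform}, put $|y|_*=(\sum_\hbar\norm{y_\hbar}^2)^{1/2}$.

Let $\Lambda=P/2$, let $h_0$ be the mean value of $h$, and set
\[
\tilde h=\Lambda^{-N}(h-h_0),\qquad q=\Op(b^{-1})\tilde h,\qquad q_\hbar=\chi_4(\hbar\Lambda)q.
\]
Here $\Op$ is the classical quantization, with the symbols cut off near $\xi=0$. Write $1=\chi_-+\chi_3+\chi_+$, where $\chi_\pm$ is supported in $\pm\log\omega\ge5\e$. Then
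\[
\hbar^Nh=\hbar^Nh_0+(\chi_-+\chi_3+\chi_+)(\hbar\Lambda)\,(\hbar\Lambda)^N\tilde h.
\]
We apply $w\bX=w(\hbar D_t)\bX$ and estimate each term in $|\cdot|_*$.

On the left, $\hbar^N\norm{w\bX h}\le C\hbar^{N-s_0}\norm{L_g'(h)W}_\YY$, which contributes $\mathcal R$. By \eqref{eq:I}, so does the term with $h_0$. The operator $w\bX\chi_+(\hbar\Lambda)$ is negligible, because the time integral in $X_l^\circ$ forces $|\theta_1|=|\theta_2|\in\supp w$ and hence $|\xi|/2\le e^{4\e}$. This term also contributes $\mathcal R$. For the low frequencies, \eqref{eq:I} and $w\le e^{4\e N}$ give
\[
|w\bX\chi_-(\hbar\Lambda)(\hbar\Lambda)^N\tilde h|_*\le C'e^{4\e N}|(\hbar\Lambda)^{N-1}\chi_-(\hbar\Lambda)\tilde h|_*\le C''e^{-\e N}\norm{\tilde h},
\]
where $C'$ and $C''$ do not depend on $N$.

The principal symbols agree in each of the relations
\[
\chi_3(\hbar\Lambda)(\hbar\Lambda)^N\tilde h\approx\Op_\hbar(a)q_\hbar,\qquad\Op_\hbar(a')q_\hbar\approx\chi_1(\hbar\Lambda)\Op(\kappa\pi)q.
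\]
The errors are $\hbar$ times operators localized to frequencies comparable to $1/\hbar$, applied to $\tilde h$. By \eqref{eq:I} they contribute at most $C\norm{\tilde h}_{(-1)}\le\mathcal R$. Moreover $\sum_\hbar\chi_4(\hbar\Lambda)^2\le17$, and $\sum_\hbar\chi_1(\hbar\Lambda)^2\ge1$ except on finitely many eigenspaces. Summing \eqref{eq:II}, we obtain
\[
\norm{\Op(\kappa\pi)q}\le\tfrac12\norm q+C''(c_1^2\ell)^{-1/2}e^{-\e N}\norm{\tilde h}+\mathcal R.
\]
Since $\kappa=1$ near $\supp h$, we have $\norm{(1-\kappa)q}\le\mathcal R$. The symbol $(1-\pi)b^{-1}=1-\pi$ factors through $h\mapsto h\xi$, the symbol of the divergence. Thus $\norm q\le\norm{\Op(\kappa\pi)q}+\mathcal R$. Finally, $\norm{\tilde h}\le2N^{(n+3)/4}\norm q+\mathcal R$ by G\aa rding's inequality. We choose $N$ so large that $2C''(c_1^2\ell)^{-1/2}N^{(n+3)/4}e^{-\e N}\le1/4$. Then $\norm q\le\mathcal R$, and hence $\norm h_{(-N)}\le\mathcal R$.
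\end{proof}

\section{Determination of the metric}
\label{sec:finite}

\subsection{Reduction to finite dimensions}
We call $\mathcal S\subset\G$ \emph{thin} if $\{L_g;\ g\in\mathcal S\}$ is a countable union of subsets of $\mathcal L(\XX,\YY)$, each of which is covered by $\delta^{-O(1)}$ balls of radius $\delta$ as $\delta\to0$. The next lemma uses gauge fixing and interpolation, as the local rigidity results \cite{CDS,SU} do.

\begin{lemma}
\label{lem:thin}
Let $\mathcal S\subset\G$. Suppose that for each $g_1\in\mathcal S$ there are positive integers $N,C$ and a seminorm $[\,\cdot\,]$ on continuous tensors supported in $K_0$ such that:
\begin{itemize}
\item[(i)] $[\Lie_Vg_1]=0$ for $C^1$ vector fields $V$ supported in $K_0$;
\item[(ii)] $\norm h_{(-N)}\le C([h]+\norm{\dv_{g_1}h}_{(-N-1)}+\norm h_{(-N-1)})$;
\item[(iii)] $[h]\le C\norm h_{C^2}^2$ if $\norm h_{C^2}\le1/C$ and $g_1+h=\varphi^*g_2$, where $g_2\in\mathcal S$ and $\varphi$ is a $C^4$ diffeomorphism equal to the identity outside $\Omega$.
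\end{itemize}
Then $\mathcal S$ is thin.
\end{lemma}

\begin{proof}
Let $h$ be as in (iii). Apply a parametrix of the elliptic operator $V\mapsto\dv_{g_1}\Lie_Vg_1$ to $\dv_{g_1}h$, and multiply by a cutoff that is supported in $K_0$ and equals $1$ near $\overline\Omega$. For the resulting field $V$, the map $h\mapsto\dv_{g_1}(h-\Lie_Vg_1)$ is smoothing. Applying (ii) to $h-\Lie_Vg_1$ gives, with a larger integer $C$,
\begin{equation}
\label{eq:quot}
\norm{h-\Lie_Vg_1}_{(-N)}+\norm V_{(-N)}\le C\big(\norm h_{C^2}^2+\norm h_{(-N-1)}\big).
\end{equation}
Countable unions of thin sets are thin, so we may assume that $N$ and $C$ are the same for all $g_1$. Put $k=N+n+5$. By separability it is enough to treat a small $C^{k+2}$ neighborhood in $\mathcal S$ of a given $g_*\in\mathcal S$.

We construct a slice at $g_*$. Let $\dot H^s$ consist of the elements of $H^s(\T)$ supported in $\overline\Omega$. Let $\mathcal E$ be restriction to $\Omega'=\T\setminus\overline\Omega$, followed by an extension operator that is bounded on all Sobolev spaces \cite{Rychkov}. Write $\mathsf dV=\Lie_Vg_*$, and let $0\le\chi\in C_0^\infty(\Omega')$ be non-zero. The elliptic operator $\mathsf d^*\mathsf d+\chi$ is invertible, because a Killing field that vanishes on an open set is zero. Then
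\[
Q=(1-\mathcal E)(\mathsf d^*\mathsf d+\chi)^{-1}\mathsf d^*:H^s\to\dot H^{s+1}
\]
satisfies $Q\mathsf d=1$ on $\dot H^{s+1}$. The map $(V,g)\mapsto Q((\mathrm{id}+V)^*g-g_*)$ is $C^1$ from $\dot H^{k+1}\times C^{k+2}$ to $\dot H^{k+1}$ near $(0,g_*)$. By the implicit function theorem, each $g\in\G$ near $g_*$ has a pullback $\hat g=\varphi_g^*g$ such that $\varphi_g-\mathrm{id}$ is small in $\dot H^{k+1}$, and $\hat g-g_*$ is small in $\dot H^k$ and lies in $\ker Q$.

We claim that for $\hat h\in\dot H^k\cap\ker Q$ and every vector field $V\in H^{1-N}$,
\begin{equation}
\label{eq:korn}
\norm V_{(1-N)}\le C\big(\norm{\hat h-\mathsf dV}_{(-N)}+\norm V_{(-N)}\big).
\end{equation}
Ne\v cas' inequality \cite{Necas} states that $\norm u_{H^{s+1}(\Omega')}\le C(\norm{\nabla u}_{H^s(\Omega')}+\norm u_{H^s(\Omega')})$ for all integers $s$. The second derivatives of $V$ are combinations of first derivatives of $\mathsf dV$ and lower order terms. Since $\hat h=0$ on $\Omega'$, two applications of this inequality bound $\norm{\mathcal EV}_{(1-N)}$ by the right-hand side of \eqref{eq:korn}. The identity $(1-\mathcal E)V=Q(\mathsf dV-\hat h-\mathsf d\mathcal EV)$ then proves \eqref{eq:korn}. By absorption, \eqref{eq:korn} remains true with $\Lie_V\hat g$ in place of $\mathsf dV$.

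Let $g_1,g_2\in\mathcal S$ be near $g_*$, and put $\hat h=\hat g_2-\hat g_1$. Apply \eqref{eq:quot} to $h=(\varphi_{g_1})_*\hat h$, pull back by $\varphi_{g_1}$, and use \eqref{eq:korn}. With Sobolev embedding and interpolation we get
\[
\norm{\hat h}_{(-N)}\le C\norm{\hat h}_{C^2}^2+C\norm{\hat h}_{(-N-1)}\le C\norm{\hat h}_{(k)}\norm{\hat h}_{(-N)}+C\norm{\hat h}_{(-N-1)}.
\]
The first term on the right is absorbed if the neighborhood is small. The high frequencies in the second term are absorbed as well. Thus $\norm{\hat h}_{(-N)}\le C\norm{\Pi\hat h}$, where $\Pi$ is a fixed projection onto finitely many Fourier modes. By Lemma \ref{lem:direct} and interpolation,
\[
\norm{L_{g_2}-L_{g_1}}\le C\norm{\hat h}_\infty\le C\norm{\Pi\hat g_2-\Pi\hat g_1}^{1/2}.
\]
The points $\Pi\hat g$ lie in a bounded subset of a finite-dimensional space, and the claim follows.
\end{proof}

\subsection{The remaining part of the record}
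We use the finite time form of the theorem of Belishev and Kurylev \cite{BK,KKL}, which relies on Tataru's unique continuation theorem \cite{Tataru}. It says the following. Suppose that two smooth metrics on $M$ have the same Dirichlet-to-Neumann map for the wave equation on $(0,T')\times\p M$, and that $T'>2\max_Md(\cdot,\p M)$ for both. Then they are isometric by a map that fixes $\p M$.

\begin{lemma}
\label{lem:rank}
Let $g,\tilde g\in\G_\ell$, and let $I=(T_1,T)$ with $T_1\ge0$ and $T-T_1>\ell$. If $(L_{\tilde g}-L_g)_I$ has finite rank, then $(M,g)$ and $(M,\tilde g)$ are isometric by a map that fixes $\p M$.
\end{lemma}

\begin{proof}
Let $\ell<T'<T-T_1$ and $f\in C_0^\infty((0,T')\times\p M)$. Suppose that $(L_{\tilde g}-L_g)f$ does not vanish on $(0,T')$. Delay $f$ by the times in $(T_1,T-T')$. The responses begin at distinct times before $T$, so they are linearly independent. This contradicts the assumption. By causality, $u_g^f$ and $u_{\tilde g}^f$ therefore agree on $(0,T')\times\p M$ for all smooth $f$ vanishing near $t=0$.

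Given $\phi\in C_0^\infty((0,T')\times\p M)$, solve the interior and exterior Dirichlet problems for $g$ with boundary value $\phi$ and zero initial data. Together the two solutions form $u_g^f$, where $f$ is the jump of the normal derivative. Then $u_{\tilde g}^f$ also has the trace $\phi$. It thus has the same exterior part and the same jump, and hence the same interior normal derivative. So the Dirichlet-to-Neumann maps agree on $(0,T')$. Finally, $2d(x,\p M)\le\ell$ for both metrics, since any geodesic through $x$ reaches $\p M$ at both ends.
\end{proof}

\begin{lemma}
\label{lem:last}
Let $\mathcal S$ be thin, $g\in\G$ and $f_0\in\XX$. Almost surely there is no $\tilde g\in\mathcal S$ such that $(L_{\tilde g}-L_g)_I$ has infinite rank and $(L_{\tilde g}-L_g)(f_0+W_I)=0$.
\end{lemma}

\begin{proof}
Each of the countably many pieces is covered by $\delta^{-r/4}$ balls of radius $\delta$, for a fixed $r$ and all small $\delta$. Its members of infinite rank form the union over $j$ of the sets where $s_r((L_{\tilde g}-L_g)_I)\ge1/j$. Lemma \ref{lem:cover} applies to each of these sets.
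\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell=\ell(g)$, $C_0=7m+2$, $T_1=7m\ell$ and $I=(T_1,T)$. Let
\[
\mathcal S=\{\tilde g\in\G;\ L_{\tilde g}W=L_gW\text{ on }(0,T_1)\times\p M\}.
\]
By causality $\mathcal S$ depends only on $f_0=W_{(0,T_1)}$, which is independent of $W_I$. We apply Propositions \ref{prop:lens} and \ref{prop:elliptic} with $T_1$ in place of $T$. Almost surely $\mathcal S\subset\G_\ell$, and condition (ii) of Lemma \ref{lem:thin} holds with $[h]=\norm{L_{g_1}'(h)f_0}_\YY$, the norm being taken over $(0,T_1)$. Condition (i) is the invariance under diffeomorphisms. In the situation of (iii) we have $L_{g_1+h}f_0=L_{g_1}f_0$ on $(0,T_1)$, so (iii) follows from Lemma \ref{lem:direct} and Taylor's formula. Hence $\mathcal S$ is almost surely thin.

Consider the event that some $\tilde g\in\G$ satisfies $L_{\tilde g}W=L_gW$ on $(0,T)$ while $(L_{\tilde g}-L_g)_I$ has infinite rank. It is the projection of a Borel subset of the Polish space $\XX\times\G$, so it is measurable for the completed law of $W$. By Lemma \ref{lem:last}, its conditional probability given $f_0$ is almost surely zero. By Fubini's theorem it is a null event, and Lemma \ref{lem:rank} completes the proof.
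\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $\mathcal S$ be the deterministic set of non-trapping metrics in $\G$ with the same scattering relation as $g$. By Proposition \ref{prop:lens}, it almost surely contains every metric that fits the record.

The differential of the scattering relation detects whether the endpoints of a maximal geodesic are conjugate. For $g_1\in\mathcal S$ they never are. The Morse index is therefore locally constant on the inward vectors. It vanishes on short chords, so it vanishes identically. Thus the members of $\mathcal S$ are simple, and they have a common boundary distance function.

Let $\mathcal I$ be the geodesic ray transform of $g_1$ on symmetric $2$-tensors, and put $[h]=\norm{\mathcal Ih}_\infty$. Condition (i) of Lemma \ref{lem:thin} is clear. By Stefanov and Uhlmann \cite{SU}, $\mathcal I^*\mathcal I$ is a pseudodifferential operator of order $-1$ in $M^\inter$ whose principal symbol is injective on $\{h;\ h\xi=0\}$. This gives (ii) with $N=1$. The derivative of the boundary distance function at $g_1$ is $\mathcal I/2$, and the remainder is $O(\norm h_{C^2}^2)$, see again \cite{SU}. This gives (iii). Hence $\mathcal S$ is thin. We conclude by Lemmas \ref{lem:last} and \ref{lem:rank} with $I=(0,T)$ and $f_0=0$.
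\end{proof}

\end{document}
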